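# Strebel cells at the Deligne–Mumford boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strebel's theory decomposes the product of a moduli space of pointed curves and a simplex into cells labeled by ribbon graphs. We prove that these very cells are the interior cells of a decomposition of the product of the Deligne–Mumford compactification and the simplex, and that Looijenga's interpretation of the arc complex holds in the o-minimal category. We also find the boundary values of Strebel's map on an explicit blow-up of the arc complex. They involve differentials with poles of higher order, and they correct Looijenga's description. Finally, we show that Strebel's map identifies the compactified product with a subanalytic compactification of the space of ribbon graphs only if the moduli space has dimension at most one.

## Introduction

Let $S$ be a closed connected oriented surface of genus $g$ and $P\subset S$ a set of $n\ge 1$ points. Write $\Gamma$, $\mathfrak T$ and $A$ for the mapping class group, the Teichmüller space and the arc complex of this pair, and $\Delta_P$ for the closed simplex spanned by $P$. The interior $A^\circ$ of $A$ parametrizes marked metrized ribbon graphs, and the work of Strebel [19] yields an equivariant homeomorphism
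$$\Psi^\circ=(\Phi,\lambda):A^\circ\to\mathfrak T\times\Delta_P$$
(see [10] and [13, (7.5)]). We call the images of the open simplices the *Strebel cells*. Our subject is the way they approach the boundary of the Deligne–Mumford compactification $\overline{\mathfrak M}$ of $\mathfrak M=\Gamma\backslash\mathfrak T$.

Looijenga [13] has two main theorems about this. The first, [13, (8.6)], justifies an assertion of Kontsevich [12]: it identifies $\Gamma\backslash A$ topologically with a quotient $|K_\bullet\mathfrak M|$ of $\overline{\mathfrak M}\times\Delta_P$. Other proofs are due to Zvonkine [21] (over the open simplex) and Mondello [16]. The second, [13, (11.5)], asserts that $\Phi$ extends continuously to a modification $\hat A$ of $A$, which then becomes a thickening of the Deligne–Mumford extension of $\mathfrak T$. Zúñiga [20] and Gadgil [8] later constructed other thickenings that are homotopy equivalent to $\overline{\mathfrak M}$. For the hyperbolic variant of the decomposition, McShane and Penner [15] determined which curves can become short within a given cell.

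The continuity assertion of [13, (11.5)] needs correction. Let $g=0$ and $n=5$, and take the path $p_1p_2p_3p_4$ with edge lengths $t,t,1$ and face $p_5$. The associated curve is $\mathbb P^1$ with $p_5=\infty$, and the point at distance $s$ from $p_1$ is $\sin^2(\pi s/(2+4t))$. So $(p_2-p_1)/(p_3-p_1)\to 1/4$ as $t\to0$. According to [13, (10.3)] the limit should be computed from the subgraph $p_1p_2p_3$ alone, which gives $1/2$. The explanation is that a shrinking subgraph still sees the long edges attached to it, as infinite rays.

We prove the following for all $(S,P)$ and over the closed simplex.

1. There is an explicit blow-up $\tilde A\to A$, made of convex polytopes, on which $\Psi^\circ$ extends continuously, even as a map to Harvey's bordification. The extension is proper and surjective (5.2). Its fibres are contractible (6.3) and have an explicit description (5.4).
2. The Strebel cells are the interior cells of a cell decomposition of $\overline{\mathfrak M}\times\Delta_P$ itself, without passage to a quotient or a thickening (7.1).
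3. The homeomorphism $\Gamma\backslash A\cong|K_\bullet\mathfrak M|$ is definable in the o-minimal structure $\mathbb R_{\rm an,exp}$. So the arc complex gives the PL type of $|K_\bullet\mathfrak M|$, and not only its topological type (7.2).

The ideal statement would be that $\Psi^\circ$ extends to a homeomorphism from a polyhedral modification of $\Gamma\backslash A$ onto $\overline{\mathfrak M}\times\Delta_P$. We settle this as well: it is true if $3g-3+n\le1$ and false otherwise, even if subanalytic modifications are allowed (8.1). The boundary cells in (7.1) come from a triangulation theorem, and we do not claim that they are canonical.

Several ideas are borrowed. The blow-up is a variant of that in [13, §11] and is akin to the jewels of Bux, Smillie and Vogtmann [3]. Describing a degenerating differential by levels and matched horizontal directions follows Bainbridge, Chen, Gendron, Grushevsky and Möller [1]. Proposition (3.2) is a mild extension of a theorem of Gupta and Wolf [9], from whom we also take the use of maps to trees.

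The first three sections contain the analytic preliminaries. We construct $\tilde A$ in section 4 and compute the limits in section 5. Definability is proved in section 6 and applied in section 7. The last section contains the negative result.

We always assume $2g-2+n>0$. References to [13] use the numbering of its arXiv version.

## 1. Boundaries of Teichmüller space

(1.1) Let $\overline{\mathfrak T}$ be the space of marked stable $P$-pointed curves, so that $\Gamma\backslash\overline{\mathfrak T}=\overline{\mathfrak M}$. Let $\hat{\mathfrak T}\to\overline{\mathfrak T}$ be Harvey's bordification ([11], [13, §2]). A point of $\hat{\mathfrak T}$ consists of a stable curve $C$, a *welding* at each node (an orientation reversing isometry between the circles of directions of the two branches), and a marking by $(S,P)$ of the resulting surface.

Near a node the universal deformation of $C$ has the form $uv=t$. The functions $t$, one for each node, are part of a coordinate system on the base. Replacing each $t$ by $(|t|,\arg t)\in[0,\varepsilon)\times\mathbb R$ gives a chart of $\hat{\mathfrak T}$. Thus $\hat{\mathfrak T}$ is a real-analytic manifold with corners whose interior is $\mathfrak T$. The group $\Gamma$ acts on it properly and cocompactly. Forgetting marked points defines continuous maps between such bordifications, because a parameter $t$ downstairs is a unit times a product of parameters upstairs.

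(1.2) Let $C$ be a marked stable curve and $C^\circ$ the complement of its nodes and marked points. Suppose given smooth marked curves $C_j$ and embeddings $f_j$ of an exhausting sequence of compact subsets of $C^\circ$ in $C_j$, compatible with the markings and with dilatation tending to $1$. Then $C_j\to C$ in $\overline{\mathfrak T}$; see [1, §3].

So we may view the $C_j$ as fibres of the universal deformation of $C$, and then $f_j$ converges locally uniformly to the inclusion of $C^\circ$. Indeed, the $f_j$ are equicontinuous for the hyperbolic metrics. They cannot escape into the thin parts, since on each component they are injective on a nonabelian fundamental group. Any limit is a holomorphic self-map of $C^\circ$ homotopic to the identity, hence is the identity.

## 2. Ribbon graphs with rays

(2.1) We allow a metrized ribbon graph $H$ to have *rays*, that is, edges isometric to $[0,\infty)$ with a single end point. Attach a half-strip $e\times[0,\infty)$ to each side of each edge $e$, and glue adjacent half-strips. They combine into *faces*, which are half-cylinders or half-planes.

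The resulting flat surface is a compact Riemann surface $C(H)$ with finitely many points removed, and $dw^2$ defines a meromorphic quadratic differential $q_H$ on $C(H)$. This differential has order $m-2$ at a vertex of valency $m$ and a double pole for each half-cylinder. A cycle of $m$ half-planes glued along $m$ rays gives a pole of order $m+2$, which we call an *end* of $H$. The rays arrive there along the $m$ horizontal directions of that pole ([19, §7], [9]). We refer to every $q_H$ as a *Strebel differential*.

The second coordinate of the half-strips defines the *height* $h$. Away from the vertices it is locally of the form $|\operatorname{Im}w|$ with $dw^2=q_H$. In particular, the integral of $\sqrt{q_H}$ along any path between two vertices is real.

**(2.2) Lemma.** *Let $q\neq0$ be a meromorphic quadratic differential on a compact connected Riemann surface $C$. Let $C^*$ be the complement of its poles of order $\ge2$, and $V\subset C^*$ a nonempty finite set containing its zeroes and simple poles. Then $q=q_H$ for a graph $H$ with vertex set $V$ if and only if there is a continuous function $h$ on $C^*$ that vanishes on $V$ and is locally of the form $|\operatorname{Im}w|$, with $dw^2=q$, on $C^*-V$. Such a function is unique.*

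*Proof.* Necessity was noted above. Near $v\in V$ we must have $h=|\operatorname{Im}\int_v\sqrt q|$, and uniqueness follows by analytic continuation.

Suppose that $h$ exists and put $H=h^{-1}(0)$. The flat metric on $C^*$ is complete and is nonsingular where $h>0$. So the gradient flow of $h$ exists for all positive time, and backwards it reaches $H$ in time $h$. Hence each component of $\{h>0\}$ is the product of a complete horizontal leaf and $(0,\infty)$. Also $H$ is a retract of $C^*$, so it is connected. Every trajectory in $H-V$ therefore issues from $V$, and $H$ is a finite graph with rays. ∎

(2.3) Let $G$ be a connected ribbon graph, possibly with rays, and $Z$ a compact connected subgraph. Let $Z^+$ be obtained from $Z$ by adding a ray for every other half-edge of $G$ at a vertex of $Z$. Let $S_Z$ be the union of a regular neighborhood of $Z$ and those faces of $G$ (poles included) whose boundary lies in $Z$. The boundary circles of $S_Z$ correspond to the ends of $Z^+$.

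Let $l_j$ be metrics on $G$ that converge on $Z$ to a function $l\ge0$ and tend to infinity on all other edges that meet $Z$. If $Z=G$, assume $l\ne0$. The vertices of $Z$ and the edges with $l=0$ form a subgraph, whose components we call *clusters*. In $Z^+$, replace each cluster $W$ by one vertex for every end of $W^+$, and let the half-edges belonging to that end meet there in their cyclic order. This gives a metrized graph $H$, which may be disconnected. Topologically, $C(H)$ is obtained from $S_Z$ by removing the $S_W$ and contracting every boundary circle.

**(2.4) Lemma.** *There are embeddings $f_j$ of an exhausting sequence of compact subsets of $C(H)-\{\text{vertices and poles}\}$ in $C(G,l_j)$, compatible with this identification, whose derivatives in flat coordinates tend uniformly to the identity.*

*Proof.* Fix a small $\varepsilon>0$. Map each finite edge of $H$ affinely, and each ray isometrically, onto the corresponding edge of $(Z^+,l_j)$. A face $F=\partial F\times[0,\infty)$ of $H$ corresponds to a face $F_j$ of $(Z^+,l_j)$. Compared with $\partial F$, the boundary $\partial F_j$ has paths inserted at the vertices, and their lengths tend to zero.

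Let $\phi_j:\partial F\to\partial F_j$ agree with the edge maps outside the $\varepsilon$-neighborhoods of the vertices and be affine on those neighborhoods. Its slopes tend to $1$. Outside the $2\varepsilon$-disks about the vertices, the maps $\phi_j\times\mathrm{id}$ fit together to an embedding in $C(Z^+,l_j)$. At a cluster $W$ this embedding omits a copy of $S_W$.

For fixed $R$ and large $j$, the $R$-neighborhood of $Z$ in $C(Z^+,l_j)$ is also a part of $C(G,l_j)$. Now let $\varepsilon\to0$ and $R\to\infty$ sufficiently slowly. ∎

Add marked points so that all vertices are marked and all components are stable. Then (1.2) applies to the $f_j$. The flat coordinates converge, and hence the differentials converge to $q_H$, locally uniformly away from the vertices and poles.

## 3. Polar data

This section is needed only for the explicit description of the fibres in (5.4).

(3.1) Let $C$ be a compact connected Riemann surface of genus $\gamma$ and $R\subset C$ a finite set. A *polar datum* at $r\in R$ is one of the following:

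- a *circumference* $L\ge0$;
- a *polar part of order* $m\ge1$. This is the square root, up to sign, of a germ of a quadratic differential with a pole of order $m+2$, taken modulo terms $O(|z|^{-1/2})dz$. For even $m$ we require its period around $r$ to be real.

Polar parts of order $m$ form a connected manifold of dimension $m+1$. A Strebel differential *has* given polar data if it is holomorphic on $C-R$, has the prescribed polar parts, has a half-cylinder of circumference $L$ where $L>0$, and has $r$ on its graph where $L=0$. In the last case we count $r$ as a marked vertex.

**(3.2) Proposition.** *Suppose that $2\gamma-2+|R|>0$, or that $\gamma=0$, $|R|=2$ and no positive circumference is prescribed. Then polar data that are not all zero belong to exactly one Strebel differential.*

*Proof.* If there are only circumferences, this is Strebel's theorem [13, (7.6)]. So assume that there is a polar part, say at $r_0$. (For a single pole, see [9].)

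*An estimate.* Let $q$ be a solution and $\tilde C$ the universal cover of $C-R$. The faces lift to half-planes. The two half-planes along a lifted edge are distinct, since two points of $\tilde C$ are joined by at most one geodesic [19, Thm. 14.2.1]. Form a tree by joining at their origins one half-line for each lifted face. The height defines a map $\eta$ from $\tilde C$ to this tree.

Off a discrete set, $\eta$ is locally a harmonic function followed by an isometric embedding of $\mathbb R$. The distance function of a tree is convex, so the distance between two such maps is subharmonic.

Take a small coordinate disk $D$ at $r\in R$. For a polar part, let $y$ be the imaginary part of its termwise primitive; it is defined up to sign, and its zero set cuts $D-\{r\}$ into $m$ sectors. For a circumference, put $y=-(L/2\pi)\log|z|$. In both cases $h-|y|$ is bounded. So the part of a sector where $|y|$ is large lies in a single face. This labels the lifted faces by the lifts of the sectors and of the punctured disks with $L>0$. The tree thus depends only on the polar data.

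Over $D-\{r\}$, the function $|y|$ defines a model map to this tree. Its distance to $\eta$ is a bounded subharmonic function on $D-\{r\}$. The maximum principle gives
$$h\le|y|+\max_{\partial D}(h+|y|)\quad\text{on }D-\{r\}.\tag{$*$}$$

*Uniqueness.* For two solutions, $d(\eta,\eta')$ descends to a bounded subharmonic function on $C-R$, so it is constant. Where corresponding faces overlap, $h-h'$ is then locally constant. Hence $q=q'$.

*Existence.* Fix the orders $m_r$ of the polar parts and the set of $f$ points with positive circumference. Let $\mathcal P$ be the moduli space of pointed curves with such polar data and with a chosen horizontal direction at $r_0$. These objects have no automorphisms, and $\mathcal P$ is a connected manifold of dimension
$$6\gamma-6+2|R|+f+\sum(m_r+1).$$
Let $\mathcal R$ be the space of metrized graphs of the corresponding type with a chosen ray at $r_0$. It is nonempty, as one sees by attaching rays to an ordinary ribbon graph or to a point.

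The space $\mathcal R$ is also a manifold. Near a given graph it is the product of the space of edge lengths and the spaces of expansions of the vertices into planar trees. For a vertex of valency $k$, the space of expansions is the normal fan of an associahedron, $\mathbb R^{k-3}$, if the vertex is unmarked. It is that of a cyclohedron, $\mathbb R^{k-1}$, if the vertex is marked [18]. Euler's formula gives $\dim\mathcal R=\dim\mathcal P$.

The map $\mathcal R\to\mathcal P$ is continuous by (2.4) and injective by uniqueness. So its image is open, and it remains to show that the image is closed.

Let $q_j$ be solutions for a convergent sequence in $\mathcal P$. Choose $N_j>0$ such that, along a subsequence, $q_j/N_j^2$ converges to a meromorphic differential $q\neq0$. The polar part at $r_0$ keeps $N_j$ away from zero. The graph of $q_j$ meets the circle $\partial D$ around $r_0$, since by our hypothesis that circle is homotopic neither to a point nor to the core of a half-cylinder. The function $h_j/N_j$ vanishes on the graph and is $1$-Lipschitz for the metric of $q_j/N_j^2$. So a subsequence converges locally uniformly on $C-R$. The limit $h$ is subharmonic and, away from the zeroes of $q$, locally of the form $|\operatorname{Im}w|$ with $dw^2=q$.

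If $N_j\to\infty$, then $(*)$, applied with disks independent of $j$, shows that $h$ is bounded. It would then be constant, which is absurd. So we may take $N_j=1$, and $q$ has the limiting polar parts and circumferences. The function $h$ vanishes at the zeroes of $q$, which are limits of zeroes of $q_j$. It tends to zero at the marked vertices by the Lipschitz bound. By (2.2), $q$ is a solution. ∎

## 4. A modification of the arc complex

(4.1) We recall some notions from [13, §§6–7]. A $P$-pointed ribbon graph has no rays, and $P$ labels all of its faces and some of its vertices, including those of valency $\le2$. The open simplices of $A^\circ$ are the spaces $\sigma(G)$ of metrics of total length $1$ on the marked $P$-pointed ribbon graphs $G$. The coordinate $\lambda_p$ is half the circumference at $p$.

A connected subgraph $Z$ is *negligible* if $S_Z$ is a disk with at most one point of $P$. An arbitrary subgraph is negligible if its components are. This property passes to subgraphs. The faces of $\sigma(G)$ in $A^\circ$ are the $\sigma(G/N)$ with $N$ negligible.

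Let $E$ be the edge set of $G$ and $\mathcal B(G)$ the collection of *all* connected non-negligible subsets of $E$. We define $\tilde a(G)$ as the closure of the image of
$$\sigma(G)\to\prod_{Z\in\mathcal B(G)}\Delta_Z,\qquad l\mapsto\big(l|_Z/l(Z)\big)_Z .$$
In contrast with [13, §11], we allow $Z$ to have unmarked univalent vertices, and we do not forget its bivalent vertices.

The compact semialgebraic set $\tilde a(G)$ is the nonnegative part of a projective toric variety. The moment map $(x_Z)\mapsto\sum x_Z$ takes it homeomorphically onto the convex polytope $\sum\Delta_Z\subset\mathbb R^E$, and takes $\sigma(G)$ onto the relative interior [7, §4.2].

(4.2) A point $x\in\tilde a(G)$ determines a rooted tree of members of $\mathcal B(G)$, its *nest*. The root is $E$, and the *children* of $Z$ are the non-negligible components of the zero set of $x_Z$. The negligible components of these zero sets are mutually disjoint, so their union $N(x)$ is negligible.

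For negligible $N$, extension by zero embeds $\tilde a(G/N)$ in $\tilde a(G)$. Gluing along these embeddings gives a locally finite union $\tilde A$ of polytopes, on which $\Gamma$ acts properly and cocompactly. The coordinate $x_E$ defines a map $\tilde A\to A$.

**(4.3) Lemma.** *A point of $\tilde a(G)$ is determined by its nest and the $x_Z$ with $Z$ in the nest. Starting from the root, these $x_Z$ may be chosen freely. Locally the pair $(\tilde A,A^\circ)$ has the form $(Y\times[0,\varepsilon)^k,\,Y\times(0,\varepsilon)^k)$.*

*Proof.* Given such data, let $E_Z$ be the support of $x_Z$. A metric on $G$ can be written uniquely, up to scale, as
$$l(e)=y_e\prod_{Z\ni e,\ Z\neq E}\rho_Z,\qquad\sum_{e\in E_Z}y_e=1,$$
where $Z$ runs over the nest. The data correspond to $\rho=0$ and $y_e=x_Z(e)$, with $Z$ the smallest member containing $e$.

Let $W\in\mathcal B(G)$, and let $Z$ be the smallest member of the nest containing $W$. Then $W$ meets $E_Z$, for otherwise it would lie in a child of $Z$. Hence $l|_W/l(W)$ extends continuously to all nonnegative $(y,\rho)$ near the given value.

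Conversely, $y_e=l(e)/l(E_Z)$, and $\rho_{Z'}=l(E_{Z'})/l(E_Z)$ for a child $Z'$ of $Z$. These are continuous functions of $l|_Z/l(Z)$ near $x_Z$. So $(y,\rho)$ is a chart of $\tilde a(G)$.

It follows that $x\in\tilde a(G/N(x))$, and that the polytopes containing $x$ are those of the graphs that collapse to $G/N(x)$. Their charts are given by the same formulas and so fit together. In them, $A^\circ$ is defined by the inequalities $\rho_Z>0$. ∎

## 5. Stable limits

(5.1) Let $x\in\tilde a(G)$, let $l_j\in\sigma(G)$ tend to $x$, and let $Z$ be in the nest of $x$. An edge $e\notin Z$ that meets $Z$ lies in the support of $x_{Z''}$ for an ancestor $Z''$ of $Z$. So $l_j(e)/l_j(Z)\to\infty$. Thus (2.3) applies to the metrics $l_j/l_j(Z)$. It gives a graph with rays $H_Z$ that depends only on $x$.

Each end of the graph of a child of $Z$ corresponds to a vertex of $H_Z$. Identifying these pairs of points turns the union of the $C(H_Z)$ into a nodal $P$-pointed curve $C(x)$. We weld each node so that every ray is continued by the half-edge from which it arose. In the welded surface the $H_Z$ join up to a copy of $G/N(x)$, and this provides a marking.

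A component of $C(x)$ without rays is stable, because its faces and its vertices of valency $\le2$ are all nodes or points of $P$. A component with rays has a node. If that is its only node, then it accounts for all of $S_Z$, and it is stable because $Z$ is not negligible. Hence $C(x)$ is *semistable*, by which we mean that it arises from a stable curve by inserting chains of rational curves at some nodes. Contracting the chains and composing their weldings gives a point $\tilde\Phi(x)\in\hat{\mathfrak T}$. It lies in $\mathfrak T$ only if $x\in A^\circ$.

**(5.2) Theorem.** *The map $\tilde\Psi=(\tilde\Phi,\lambda):\tilde A\to\hat{\mathfrak T}\times\Delta_P$ is a continuous, proper, $\Gamma$-equivariant surjection that extends $\Psi^\circ$.*

*Proof.* Since $\sigma(G)$ is dense in $\tilde a(G)$, continuity follows once we show that $C_j=C(G,l_j)$ tends to $\tilde\Phi(x)$ for every sequence as in (5.1).

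Apply (2.4) to each member of the nest. For a child $Z'$ of $Z$ we have $l_j(Z')/l_j(Z)\to0$, so we may take the images of the embeddings to be disjoint. Their complement consists of disks with at most one point of $P$, and of one annulus for each node. These annuli contain no vertex of $G$ and no point of $P$.

Add marked points to $C(x)$ so that it becomes stable and every vertex is marked or is a node, and add corresponding points to $C_j$. By (1.1) it suffices to prove convergence with these extra points. By (1.2), the $C_j$ converge to $C(x)$ in its universal deformation. Moreover, if $q_j$ is the differential of $C_j$, then $q_j/l_j(Z)^2\to q_{H_Z}$ on $C(H_Z)$, away from the special points. It remains to control $\arg t$ at each node.

Consider a node formed by a vertex of valency $m$, with coordinate $u$, and an end, with coordinate $v$. For small $r$ and large $j$, the differential $q_j$ has no zero or pole on the annulus $\{uv=t_j,\ |u|,|v|\le r\}$. The convergence on $|u|=r$ determines the winding number, so on this annulus
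$$q_j=u^me^{\varphi_j}(du/u)^2=t_j^mv^{-m}e^{\varphi_j}(dv/v)^2$$
with $\varphi_j$ holomorphic. On either boundary circle, a constant multiple of $e^{\varphi_j}$ converges to a unit of the corresponding disk. The mean $c_j$ of $\varphi_j$ is the same on both circles. So given a small $\delta>0$, we have $|\varphi_j-c_j|<\delta$ on both circles if $r$ is small and $j$ is large. By the maximum principle this holds on the whole annulus.

Write $u=e^{s+i\theta}$. The horizontal trajectories satisfy
$$d\theta/ds=-\tan\tfrac12(m\theta+\operatorname{Im}\varphi_j).$$
Hence a trajectory, followed in the direction of increasing $s$, cannot leave a strip $|m\theta+\operatorname{Im}c_j-2\pi k|<2\delta$. The rays arrive at their end along its horizontal directions. So for small $r$ and large $j$, the edges of $G$ enter the annulus at $|v|=r$ inside such strips, and $\arg u$ varies by less than $4\delta$ while they cross it.

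It follows that $\arg t_j=\arg u+\arg v$ tends to the sum of the limiting directions of such an edge on the two branches, and that the edge makes no additional turn in the annulus. These are the welding and the marking of (5.1), which proves continuity.

Equivariance is clear. Properness follows because both actions are proper and cocompact. The image is closed and contains the dense set $\mathfrak T\times\Delta_P$. ∎

(5.3) We now interpret $\tilde A$ as a moduli space. A *layering* of a semistable curve $C$ is defined recursively. The curve $C$ is a *block*. The *entries* of a block $D$ are the points where it meets the rest of $C$. In each block $D$ we are given a *layer*: a nonempty union of disjoint smooth components that contains all entries of $D$. The connected components of the union of the other components of $D$ are again blocks.

A *layered Strebel differential* consists of a welded and marked semistable curve, a layering, and a Strebel differential on each layer, given up to one positive factor per layer. We impose three conditions.

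- The ends of a layer are its entries, and its other nodes are vertices. Its points of $P$ are double poles or vertices, and there are no further poles.
- The graph of each layer has at least one finite edge.
- Each welding matches the horizontal directions of the two branches bijectively.

**(5.4) Proposition.** *The map $x\mapsto C(x)$ is a bijection from $\tilde A$ onto the set of isomorphism classes of layered Strebel differentials.*

*Thus the fibre of $\tilde\Psi$ over $(C,\lambda)$ consists of the isomorphism classes of layered, welded, marked semistable models of $C$ with polar data on each layer, taken up to a positive factor and subject to (5.3). These data are polar parts at the entries, circumferences at the points of $P$, and zero at the other nodes. They do not vanish identically on any component, and on the top layer they are given by $\lambda$.*

*Proof.* The blocks of $C(x)$ are the images of the $S_Z$, and the layers are the $C(H_Z)$.

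Conversely, given a layered Strebel differential, join its graphs across the weldings. Each edge of the resulting graph $G$ is a finite edge of one layer, prolonged by rays of lower layers. Each half-plane is attached to a corner of a face in the layer above. So $G$ is a marked $P$-pointed ribbon graph. By induction from the lowest layers, the part of the surface that belongs to a block is $S_Z$, where $Z$ is the set of edges arising in that block. This set is connected, and it is not negligible because the curve is semistable. The edge lengths of the layers define the $x_Z$, and hence a point of $\tilde a(G)$ by (4.3).

The two constructions are inverse to each other. The last assertion follows by applying (3.2) to each component. ∎

*Example.* Let $C$ consist of two smooth components $C'\supset P$ and $C''$ that meet in $k$ nodes. Let $m_1,\dots,m_k$ be the valencies of these nodes in the Strebel graph of $(C',\lambda)$. In the part of the fibre where no chain is inserted, we choose polar parts on $C''$ with prescribed horizontal directions, up to scale. This part is an open cell of dimension $m_1+\dots+m_k-1$.

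## 6. Tameness

(6.1) *Definable* will mean definable in $\mathbb R_{\rm an,exp}$. This structure contains the semialgebraic sets and the bounded subanalytic sets, and it is o-minimal [6]. We use the cell decomposition, triangulation and trivialization theorems for o-minimal structures [5, Ch. 3, 8, 9]. We also use a theorem of Comte, Lion and Rolin [4]: an absolutely convergent integral of a semialgebraic function depending on parameters is a definable function of those parameters.

Let $\Gamma_1\subset\Gamma$ be any torsion free normal subgroup of finite index. Then $\mathfrak M_1=\Gamma_1\backslash\mathfrak T$ is a smooth variety that carries a universal curve, and $\overline{\mathfrak M}_1=\Gamma_1\backslash\overline{\mathfrak T}$ is a projective variety, finite over $\overline{\mathfrak M}$. Finitely many relatively compact charts as in (1.1) make $\hat{\mathfrak M}_1=\Gamma_1\backslash\hat{\mathfrak T}$ a definable space. Its projection to $\overline{\mathfrak M}_1$ is subanalytic, hence definable.

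**(6.2) Theorem.** *For every $G$, the map $\tilde a(G)\to\hat{\mathfrak M}_1\times\Delta_P$ induced by $\tilde\Psi$ is definable.*

*Proof.* Let $\mathcal Q$ be the variety of pairs $(C,q)$, where $C\in\mathfrak M_1$ and $q\ne0$ is holomorphic outside $P$ and has at most double poles. Let $V\subset C$ consist of the zeroes of $q$ and the points of $P$ that are not double poles.

Partition $\mathcal Q$ into finitely many semialgebraic cells over which the family $(C,V,P)$ is semialgebraically trivial. Over one such cell, triangulate the model fibre so that $V\cup P$ consists of vertices. The open stars of the other simplices give a finite covering of $C-(V\cup P)$ by contractible open sets $U_i$, which depend semialgebraically on $(C,q)$.

On the family of the $U_i$, a continuous branch of $\sqrt q$ exists and is semialgebraic. Integrate it along the segments that issue from the barycenter of the simplex defining $U_i$. This gives a primitive $w_i$ that, by (6.1), is a definable function of $(C,q)$ and of the point of $U_i$.

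By (2.2), $q$ is a Strebel differential with vertex set $V$ if and only if there are real numbers $c_i$ such that the functions $|\operatorname{Im}w_i+c_i|$ agree on overlaps and tend to zero at $V$. This is a first order condition. So the Strebel differentials form a definable subset of $\mathcal Q$. Over it the height is a definable function, and the graphs $H=h^{-1}(0)$ form a definable family.

Partition this subset into finitely many definable cells over which the family $(C,H,V,P,(U_i))$ is definably trivial. Along a lift of such a cell to Teichmüller space, the marked ribbon graph is constant. In the model fibre, each edge is a finite union of arcs whose interiors lie in a single $U_i$. The length of such an arc is the absolute value of the difference of the limits of $w_i$ at its end points. So the edge lengths are definable.

Imposing total length $1$, we find that the graph of the map $\sigma(G)\to\mathfrak M_1\times\Delta_P$ is a finite union of definable sets. By (5.2), its closure is the graph of the map in the theorem. ∎

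**(6.3) Corollary.** *Every fibre of $\tilde\Psi$ is a compact contractible polyhedron.*

*Proof.* A fibre $F$ is compact, so it lies in a finite union of polytopes $\tilde a(G)$ that is also a neighborhood of $F$. There it is open and closed in a fibre of the map to $\hat{\mathfrak M}_1\times\Delta_P$. So $F$ is definable. By the triangulation theorem it is a polyhedron and a retract of some neighborhood $O$.

Since $\tilde\Psi$ is proper, the image point has an open neighborhood $U$ such that $U'=\tilde\Psi^{-1}U$ lies in $O$ and $U\cap(\mathfrak T\times\Delta_P)$ is contractible. Then $U'\cap A^\circ$ is contractible, because $\Psi^\circ$ is a homeomorphism.

By (4.3), $\tilde A$ has a basis of open sets over which the inclusion of $A^\circ$ is a homotopy equivalence. A map with this property is a weak equivalence over every open set [14, Thm. 6]. So $U'$ is weakly contractible, and its retract $F$ is contractible. ∎

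## 7. Cell decompositions

**(7.1) Theorem.** *The space $\overline{\mathfrak M}_1\times\Delta_P$ has a finite $\Gamma/\Gamma_1$-invariant CW decomposition with the following properties.*

1. *Its cells in $\mathfrak M_1\times\Delta_P$ are exactly the Strebel cells, with characteristic maps $\tilde\Psi|\tilde a(G)$.*
2. *The closure of each cell is a union of cells, and so is the product of each boundary stratum with $\Delta_P$.*
3. *It is subdivided by a triangulation that is PL homeomorphic to the semialgebraic triangulations of $\overline{\mathfrak M}_1\times\Delta_P$.*

*Proof.* Let $\pi:\overline{\mathfrak M}_1\times\Delta_P\to\overline{\mathfrak M}\times\Delta_P$ be the quotient map. In its target consider the images of the Strebel cells, the products of the boundary strata with $\Delta_P$, and the sets over which the fibres of $\pi$ have a given cardinality. These sets are finite in number, and they are definable by (6.2). Choose a definable triangulation compatible with all of them.

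Over each open simplex, $\pi$ is a trivial covering. Each section extends to the closed simplex, since $\pi$ is proper with finite fibres. After a barycentric subdivision we thus obtain an invariant definable triangulation upstairs. The translates of a Strebel cell are open and closed in their union, so each of them is a union of open simplices.

Take as cells the Strebel cells and the open simplices in $(\overline{\mathfrak M}_1-\mathfrak M_1)\times\Delta_P$. The stabilizer of $\sigma(G)$ in $\Gamma_1$ is finite, hence trivial. By (4.1) and (5.2), the closed ball $\tilde a(G)$ maps continuously onto the closure of the corresponding Strebel cell, and its interior maps homeomorphically onto that cell. Its boundary maps onto the frontier of the cell. This frontier is a union of Strebel cells and boundary simplices, all of lower dimension. This proves the first two assertions.

The third follows from Shiota's theorem [17] that definably homeomorphic compact polyhedra are PL homeomorphic. ∎

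We turn to the first main theorem of [13]. The space $|K_\bullet\mathfrak M|$ is the quotient of $\overline{\mathfrak M}\times\Delta_P$ that remembers of a pair $(C,\lambda)$ only $\lambda$ and the curve obtained by contracting the components disjoint from $\operatorname{supp}\lambda$, together with the genera of the contracted subcurves [13, §3]. This equivalence relation is closed, since the quotient is Hausdorff. It is semialgebraic, since for fixed strata and fixed $\operatorname{supp}\lambda$ it is a constructible condition. By Brumfiel's theorem [2], the quotient of a compact semialgebraic set by such a relation is a semialgebraic set, with a semialgebraic quotient map.

**(7.2) Theorem.** *Looijenga's homeomorphism $\Gamma\backslash A\to|K_\bullet\mathfrak M|$ is definable. Consequently, $\Gamma\backslash A$ is PL homeomorphic to every semialgebraic triangulation of $|K_\bullet\mathfrak M|$. The same holds for the fibres over each point of $\Delta_P$, and in particular for Kontsevich's compactification.*

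*Proof.* The top layer of $C(x)$ is the normalization of the curve that [13, §8] attaches to the image of $x$ in $A$, and the blocks below it are the contracted subcurves. So $\tilde\Psi$ lifts Looijenga's map. In particular, (5.2) can replace [13, (11.5)] in the proof that this map is continuous.

On a closed simplex of $A$, the graph of Looijenga's map is therefore a semialgebraic image of the graph of $\tilde a(G)\to\overline{\mathfrak M}_1\times\Delta_P$. It is definable by (6.2). Finitely many simplices cover $\Gamma\backslash A$, so the homeomorphism is definable. Now apply [17] to it and to its restrictions to the fibres. ∎

## 8. Nonexistence of a subanalytic model

**(8.1) Theorem.** *The following are equivalent.*

1. *$3g-3+n\le1$.*
2. *The map $\Phi$ extends to a continuous map $\hat A\to\overline{\mathfrak T}$, where $\hat A$ is the modification of [13, §11].*
3. *There is a homeomorphism of $\overline{\mathfrak M}\times\Delta_P$ onto a subset of some $\mathbb R^N$ whose composite with Strebel's map is subanalytic on every $\sigma(G)$.*

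Condition 3 would hold if Strebel's map identified $\overline{\mathfrak M}\times\Delta_P$ with a semialgebraic blow-up of $\Gamma\backslash A$, or with the quotient of such a blow-up by a closed semialgebraic equivalence relation. It would also hold if (6.2) were true without the exponential function. So for $3g-3+n\ge2$ all of these are impossible.

If $3g-3+n\le1$, then the maps $\overline{\mathfrak T}\to K_Q\mathfrak T$ of [13, §3] are bijective, and conditions 2 and 3 follow from [13, (8.6)]. From now on let $3g-3+n\ge2$.

(8.2) Let $Y$ be a metrized planar tree with one ray and three marked vertices $p_1,p_2,p_3$, all other vertices having valency $\ge3$. Then $C(Y)=\mathbb C\cup\{\infty\}$, so $Y$ determines a triple in $\mathbb C$ up to affine equivalence. We associate to $Y$ a point $x(Y)\in\tilde A$ with two layers.

If $g=0$, then $n\ge5$ and we regard the $p_i$ as points of $P$. As top layer we fix a metrized graph, pointed by the other points of $P$ and by an extra univalent vertex. We attach $Y$ at that vertex as the lower layer.

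If $g\ge1$, the top layer is a fixed graph of genus $g-1$, pointed by $P$ and by an extra bivalent vertex. The lower layer is the preimage of $Y$ in the double cover branched at $p_1,p_2,p_3,\infty$, with its bivalent vertices erased. It has genus one and a single end with two rays.

For each combinatorial type of $Y$ we fix a marking; then $x(Y)$ is semialgebraic in the edge lengths. Two trees give the same point of $\overline{\mathfrak M}\times\Delta_P$ if and only if their triples are affinely equivalent, as ordered triples if $g=0$ and as unordered triples if $g\ge1$.

(8.3) *Failure of condition 2.* Let $Y_\tau$ be the path $p_1p_2p_3$ with both edges of length $1$, and with the ray attached to the second edge at distance $\tau\in[0,1]$ from $p_2$. The triple of $Y_0$ is isosceles by symmetry. For $Y_1$ the differential is $dz^2/4z$ and the triple is $(0,1,4)$, which is not isosceles in any order. So the triple is not constant for $0<\tau<1$.

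For such $\tau$, approach $x(Y_\tau)$ by multiplying the lengths of the lower layer by a factor that tends to zero. By (5.2), the limit in $\overline{\mathfrak M}$ depends on $\tau$.

The limit in $\hat A$ does not. Its coordinates are the normalized metrics on the stable subgraphs, with unmarked bivalent vertices forgotten. If such a subgraph has an edge in the top layer, then the lower layer does not contribute to its limit. If it lies in the lower layer, then it has no unmarked univalent vertex. Each attaching point that it contains is then bivalent in it, and is forgotten. So $\Phi$ has no continuous extension to $\hat A$.

(8.4) *Failure of condition 3.* Assume that condition 3 holds. By (5.2), the composite extends continuously to each $\tilde a(G)$. The extension is subanalytic, since its graph is the closure of a subanalytic set. Hence equivalence of triples is a subanalytic relation between the normalized edge lengths of two trees. We test this on two families.

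A tree of the first family has a trivalent vertex, two legs of length $1$ that end in $p_2$ and $p_3$, and a ray on which $p_1$ lies. By symmetry, the ray is a half-line in the perpendicular bisector of $p_2p_3$. So all these triples are isosceles. Allowing both cyclic orders, we obtain every triple with $|p_1-p_2|=|p_1-p_3|$ for which this distance is large enough compared with $|p_2-p_3|$.

A tree of the second family has a trivalent vertex $o$, a leg of length $1$ that ends in $p_3$, a leg of large length $a$ that ends in $p_1$, and a ray. The point $p_2$ lies on the long leg or on the ray, at distance $c\le c_0$ from $o$, where $c_0$ is a small constant. Normalize so that $p_3=0$ and $o=1$, and write $p_1=\omega$. Then
$$\sqrt q=\beta\sqrt{\frac{z-1}{z(1-z/\omega)}}\,dz .$$

Let $Y_\infty$ be the tree in which the long leg is replaced by a ray, normalized in the same way. As $a\to\infty$, ever larger parts of its surface embed isometrically in ours. These embeddings are univalent functions that fix $0$ and $1$, so by Koebe's theorem they converge to the identity. Hence $\omega\to\infty$, and $\beta^2$ has a nonzero limit.

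In $Y_\infty$ the leg is $[0,1]$ by symmetry, so the other two edges leave $o$ in the directions $\pm\pi/3$. If we write $p_2=1+\delta$, then for small $c_0$ and large $a$ we have, uniformly,
$$|\delta|\le\tfrac12,\qquad c\asymp|\delta|^{3/2},\qquad|\operatorname{Im}\delta|\asymp|\delta|,$$
and $\operatorname{Im}\delta$ has opposite signs on the two edges. The vertical projection onto the tree does not increase length, so $a$ is the flat distance from $1$ to $\omega$. The formula for $\sqrt q$ then gives $a\asymp|\omega|$.

Integrate $\sqrt q$ along $[0,1]$, and along a path of bounded length from $1$ to $2\omega/|\omega|$ followed by the radial segment to $\omega$. Using $\sqrt{1-1/z}=1-1/(2z)+O(z^{-2})$, we find, up to sign,
$$\int_0^1\sqrt q=\frac{i\pi\beta}{2}\big(1+O(|\omega|^{-1})\big),\qquad
\int_1^\omega\sqrt q=\beta\big(2\omega-\tfrac12\log|\omega|+O(1)\big).$$
Both integrals are real by (2.1). Therefore
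$$\operatorname{Re}\omega=\tfrac14\log a+O(1),\qquad|\operatorname{Im}\omega|\asymp a .$$

For large $a$, our tree is equivalent to a member of the first family if and only if $|\omega-p_2|=|\omega|$, that is,
$$|p_2|^2=2\operatorname{Re}\omega\,\operatorname{Re}p_2+2\operatorname{Im}\omega\,\operatorname{Im}\delta .$$
At $c=0$ the right hand side is the larger one. At $c=c_0$, on the edge where $\operatorname{Im}\omega\operatorname{Im}\delta<0$, it is the smaller one. So solutions exist. Every solution has $|\delta|\asymp a^{-1}\log a$, and hence
$$c\asymp\Big(\frac{\log a}{a}\Big)^{3/2}.$$

By our assumption, the supremum of these values of $c$ is a subanalytic function of $1/a$. It is then asymptotic to a constant times a rational power of $a$. This contradiction completes the proof of (8.1). ∎
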